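# A short proof of Zhang's theorem on varieties with nef anticanonical divisors

Claude

*Autonomous unpublished manuscript*

## §1. Introduction

This note gives a simpler proof of Q. Zhang's structure theorem for log canonical pairs with nef anticanonical divisors (the Main Theorem). Zhang treated morphisms from smooth varieties in [20] by reduction mod $p$. In [21] he obtained the general case from weak positivity and semistable reduction. We replace these two tools by Nadel's vanishing theorem and a computation in one coordinate chart.

**Main Theorem** (Zhang [21]). *Let $(X,D)$ be a projective log canonical pair, with $D$ an effective $\mathbb Q$-divisor, and suppose that $-(K_X+D)$ is nef. For every dominant rational map $f:X\dashrightarrow Y$ to a smooth variety, one of the following holds:*

1. *$Y$ is uniruled;*
2. *$\kappa(Y)=0$, and $f$ is semistable in codimension one (see Definition 1).*

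*Remark 1*: The proof also gives the supplements stated in [21, Remark 1]. Log canonicity is used only for the divisors over $X$ that dominate $Y$. In case (2), $\kappa_\sigma(Y)=0$ and all components of $D$ dominate $Y$. The fibers of $f$ need not be connected.

*Remark 2*: The heart of the theorem is the positivity of a relative log canonical divisor from which the ramification has been subtracted. In [21] this comes from Campana's logarithmic weak positivity theorem [5, Theorem 4.13], after flattening, a covering trick and semistable reduction (see also [8]).

Positivity statements of this kind were later isolated by Höring [12, Lemma 2.14], Campana–Păun [6, Theorem 2.11] and Druel [9, Proposition 4.1]. Ou [17, Theorem 1.10] deduced from Druel's statement a form of inequality $(*)$ below, for $\mathbb Q$-factorial $X$. That deduction is short, but Druel's proof again uses Campana's theorem, together with the Chow variety, the reduced fiber theorem and inversion of adjunction. Other approaches to the positivity use Bergman kernel metrics [7] or the minimal model program [1].

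Here we prove the positivity directly (Lemma 1), with none of these tools and with no covering of $Y$.

As in [21], the theorem applies in particular to the maximal rationally connected fibration.

**Corollary 1** ([21]). *Let $(X,D)$ be as in the Main Theorem. Let $Y$ be a smooth projective base of the maximal rationally connected fibration of a resolution of $X$. Then $\kappa(Y)=0$, and $X\dashrightarrow Y$ is semistable in codimension one.*

*Remark 3*: Several ideas below are borrowed. The perturbation by a small ample divisor is Zhang's. Fiber powers and the choice of a minimal twist are Viehweg's [19], and Lemma 2 adapts the argument of Popa–Schnell [18, Theorem 1.7] to a single section (see also [10]). For two factors, our chart is the local graph of a foliation, familiar from Bogomolov–McQuillan [2] and Bost [3].

The step I have not seen elsewhere is to restrict one pluricanonical form on the fiber power to its *diagonal*. Proofs of weak positivity by fiber powers have to compare direct images across the singular fibers. We look only at the branch of the fiber power along the diagonal. This branch is smooth outside a codimension two subset of the diagonal, even along multiple fibers, and the ramification divisor appears in it as a Jacobian factor.

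Besides resolution of singularities, Lemma 1 uses only Nadel vanishing, Castelnuovo–Mumford regularity, and the theorems of Frobenius and Hartogs. To conclude, we quote two results about $Y$ alone, both also used in [21]: the uniruledness criterion of [4] and Nakayama's abundance theorem for $\kappa_\sigma=0$. Some such abundance result is unavoidable, since for $X=Y$ the Main Theorem says that $K_Y\equiv0$ implies $\kappa(Y)=0$. The step of [21] that uses the divisorial Zariski decomposition and connecting families of curves is replaced by the fact that multiplicity is bounded by degree.

## §2. Proofs

All varieties are defined over $\mathbb C$. We begin with the definition and the results to be quoted.

**Definition 1.** A dominant rational map $f:X\dashrightarrow Y$ of normal varieties is *semistable in codimension one* if, for every prime divisor $P\subset Y$, the pull-back $f^*P$ has multiplicity one along each prime divisor of $X$ that dominates $P$.

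This is equivalent to [21, Definition 1], because an elimination of the indeterminacy of $f$ is an isomorphism over the generic point of each prime divisor of $X$.

We write $\mathcal J(\Theta)$ for the multiplier ideal of an effective $\mathbb Q$-divisor $\Theta$ on a smooth variety [15, §9.2]. It decreases as $\Theta$ increases. It is trivial where $\Theta$ has simple normal crossing support and coefficients less than $1$. For an effective integral divisor $G$ we have $\mathcal J(\Theta+G)=\mathcal J(\Theta)\otimes\mathcal O(-G)$.

**(I)** *Let $h:W\to Y$ be a morphism of smooth projective varieties, $b=\dim Y$, and $H$ a very ample divisor on $Y$. Let $F$ be an integral divisor and $\Theta$ an effective $\mathbb Q$-divisor on $W$, with $F-K_W-\Theta$ nef and big. Put $\mathcal E=h_*(\mathcal O_W(F)\otimes\mathcal J(\Theta))$. Then $\mathcal E(bH)$ is globally generated.*

Indeed, by Nadel vanishing [15, Theorem 9.4.8], the sheaf $\mathcal O_W(F+jh^*H)\otimes\mathcal J(\Theta)$ has no higher cohomology for any $j\ge0$. Taking $j\gg0$ shows that its higher direct images vanish [15, Lemma 4.3.10]. Hence $H^i(Y,\mathcal E(jH))=0$ for $i>0$ and $j\geq0$. So $\mathcal E(bH)$ is $0$-regular, and is globally generated by Mumford's theorem [15, Theorem 1.8.5].

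**(II)** ([4, Corollary 0.3]) *If a smooth projective variety $Y$ is not uniruled, then $K_Y$ is pseudo-effective.*

**(III)** ([16, Chapter V, §4]; see [13, Theorem 1] for a short proof) *Let $Y$ be a smooth projective variety with $K_Y$ pseudo-effective. If $h^0(Y,mK_Y+Q)$ is bounded as $m\to\infty$ for every ample divisor $Q$, that is, if $\kappa_\sigma(Y)=0$, then $h^0(Y,mK_Y)\neq0$ for some $m>0$.*

**Proof of the Main Theorem.** We may assume that $Y$ is projective. Indeed, completing $Y$, applying Chow's lemma and resolving changes nothing at the generic points of its prime divisors, and $\kappa$ and uniruledness are birational invariants. Put $n=\dim X$ and $b=\dim Y$. The case $b=0$ is trivial, so let $b>0$.

Take a projective log resolution $\pi:Z\to X$ of $(X,D)$ such that $g=f\circ\pi$ is a morphism. Write
$$\pi^*(K_X+D)=K_Z+B+B'-E,$$
where $B,B',E$ are effective without common components, the components of $B$ dominate $Y$, and those of $B'$ do not. Since $D$ is effective, $E$ is $\pi$-exceptional. Since $(X,D)$ is log canonical, the coefficients of $B$ are at most $1$.

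Let $R\geq0$ be the divisorial part of the zero scheme of the natural map $g^*\omega_Y\to\Omega_Z^b$. We need the following lemma, which is proved below.

**Lemma 1.** *Let $g:Z\to Y$ be a surjective morphism of smooth projective varieties, $b=\dim Y$, $H$ a very ample divisor on $Y$, and $R$ the divisor just defined. Let $M=K_Z+\Delta+A$, where $A$ is an ample $\mathbb Q$-divisor and $\Delta$ is a $\mathbb Q$-divisor with simple normal crossing support and coefficients in $[0,1)$. Suppose that a positive multiple of $M$ has a non-zero section on the generic fiber of $g$. Then for every integer $r\ge1$,*
$$rM-(r-1)(g^*K_Y+R)+(b+1)g^*H$$
*is $\mathbb Q$-linearly equivalent to an effective $\mathbb Q$-divisor.*

Choose an ample divisor $L$ on $Z$ such that $L+B$ is ample. For rational $0<\varepsilon<1$ put
$$\Delta=(1-\varepsilon)B,\qquad A=-\pi^*(K_X+D)+\varepsilon(L+B).$$
Then $A$ is ample and $M=E-B'+\varepsilon L$. As $B'$ does not meet the generic fiber, Lemma 1 applies.

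Embed $X$ in a projective space and let $C=c_1(\pi^*\mathcal O_X(1))^{n-1}$. For an effective divisor $\Gamma$ on $Z$ we have $\Gamma\cdot C=\deg\pi_*\Gamma\geq0$, and this number is zero exactly when $\Gamma$ is $\pi$-exceptional. Intersect the divisor of Lemma 1 with $C$ and divide by $r$. Letting $r\to\infty$ and then $\varepsilon\to0$, we obtain
$$(g^*K_Y+R+B')\cdot C\le0.\tag{$*$}$$

Suppose that $Y$ is not uniruled. By (II), $g^*K_Y$ is pseudo-effective, so all three terms in $(*)$ are non-negative. Therefore
$$g^*K_Y\cdot C=0,\qquad\text{and $R$ and $B'$ are $\pi$-exceptional.}$$
The statement about $B'$ says that every component of $D$ dominates $Y$.

The statement about $R$ gives semistability. Let $\Gamma\subset Z$ be a prime divisor dominating a prime divisor $P\subset Y$, with multiplicity at least $2$ in $g^*P$. Take coordinates $y_1,\dots,y_b$ at a general point of $P$ such that $P=\{y_1=0\}$. Then $d(g^*y_1)$ is zero at the points of $\Gamma$, and hence so is $g^*(dy_1\wedge\dots\wedge dy_b)$. Thus $\Gamma$ is a component of $R$, and is $\pi$-exceptional.

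It remains to compute $\kappa(Y)$. Let $Q$ be a divisor on $Y$ which is ample or zero, and put $c=g^*Q\cdot C$. Fix a point $z\in Z$ near which $\pi$ is an isomorphism. The multiplicity of an effective cycle at a point of projective space is at most its degree. So for every $m>0$ and every $G\in|mK_Y+Q|$,
$$\operatorname{mult}_{g(z)}G\le\operatorname{mult}_z g^*G\le\deg\pi_*g^*G=g^*(mK_Y+Q)\cdot C=c.$$
A section of $mK_Y+Q$ is therefore determined by its $c$-jet at $g(z)$, whence
$$h^0(Y,mK_Y+Q)\le\binom{b+c}{b}\qquad\text{for all }m>0.$$
Taking $Q$ ample gives $\kappa_\sigma(Y)=0$, so $\kappa(Y)\ge0$ by (III). Taking $Q=0$ gives $h^0(Y,mK_Y)\le1$. Hence $\kappa(Y)=0$. q.e.d.

For Lemma 1 we need to extend a section from the generic fiber, using a twist that does not depend on the dimension of the fibers.

**Lemma 2.** *Let $h:W\to Y$ be a surjective morphism of smooth projective varieties, $b=\dim Y$, $H$ a very ample divisor on $Y$, and $V\subset W$ an irreducible subvariety dominating $Y$. Let $N=K_W+\Delta_W+A_W$, where $A_W$ is a nef and big $\mathbb Q$-divisor and $\Delta_W$ is an effective $\mathbb Q$-divisor with $\mathcal J(\Delta_W)$ trivial on the generic fiber. Let $m>0$ be an integer such that $mN$ is integral and has a section on the generic fiber that is not identically zero on $V$. Then $m(N+(b+1)h^*H)$ has a global section that is not identically zero on $V$.*

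**Proof of Lemma 2.** Call an integer $k\ge0$ *good* if $|mN+kh^*H|$ has a member not containing $V$. If $k$ is good, so is $k+1$.

Note that $k$ is good as soon as $h_*\mathcal O_W(mN+kh^*H)$ has a globally generated subsheaf whose generic stalk contains a section that is not identically zero on $V$. Indeed, that section is a $\mathbb C(Y)$-linear combination of global sections, and these cannot all vanish on $V$. In particular, all large $k$ are good.

Let $k$ be the least good integer, and take $G\in|mN+kh^*H|$ not containing $V$. Put
$$\Theta=\Delta_W+\tfrac{m-1}{m}G,\qquad j=k-\lfloor k/m\rfloor\ \ge\ \tfrac{m-1}{m}k.$$
Then
$$mN+jh^*H-K_W-\Theta\ \sim_{\mathbb Q}\ A_W+\big(j-\tfrac{m-1}{m}k\big)h^*H$$
is nef and big. By (I), the sheaf
$$h_*\big(\mathcal O_W(mN+(j+b)h^*H)\otimes\mathcal J(\Theta)\big)$$
is globally generated. On the generic fiber, $h^*H$ is trivial and
$$\mathcal J(\Theta)\supseteq\mathcal J(\Delta_W+G)=\mathcal O(-G).$$
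So the generic stalk of this sheaf contains the section defining $G$, and $j+b$ is good.

By minimality $k\le j+b$, that is, $\lfloor k/m\rfloor\le b$. Hence $k<m(b+1)$, and $m(b+1)$ is good. q.e.d.

**Proof of Lemma 1.** Choose $m>0$ such that $m\Delta$ and $mA$ are integral and $mM$ has a non-zero section $s$ on the generic fiber. Choose a dense open set $Y_0\subset Y$ on which $\omega_Y$ is trivial, such that $s$ is regular on $Z_0=g^{-1}(Y_0)$. After shrinking $Y_0$, we may assume that $Z_0$, the components of $\Delta|_{Z_0}$ and all their intersections are smooth over $Y_0$.

*Step 1: a section on the fiber power.* Let $W_0$ be the connected component of the $r$-fold product $Z_0\times_{Y_0}\dots\times_{Y_0}Z_0$ that contains the diagonal. It is smooth over $Y_0$. Let $\overline W_0$ be its closure in $Z^r$, and let $W\to\overline W_0$ be a projective resolution which is an isomorphism over $W_0$. We have morphisms
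$$p=(p_1,\dots,p_r):W\to Z^r,\qquad h=g\circ p_1=\dots=g\circ p_r:W\to Y,$$
with $h^{-1}(Y_0)=W_0$. Put
$$\Delta_W=\sum_ip_i^*\Delta,\qquad A_W=\sum_ip_i^*A,\qquad N=K_W+\Delta_W+A_W.$$

The divisor $A_W$ is nef and big, being the birational pull-back of an ample $\mathbb Q$-divisor on $\overline W_0$. On $W_0$ the divisors $p_i^*\Delta$ are locally defined by disjoint sets of fiber coordinates. So $\Delta_W$ has simple normal crossing support and coefficients less than $1$ there, and $\mathcal J(\Delta_W)$ is trivial on $W_0$.

Since $\Omega^1_{W_0/Y_0}=\bigoplus_i p_i^*\Omega^1_{Z_0/Y_0}$, there is a canonical isomorphism
$$\iota:\ \omega_W\ \xrightarrow{\ \sim\ }\ \Big(\bigotimes_ip_i^*\omega_Z\Big)\otimes h^*\omega_Y^{\otimes(1-r)}\qquad\text{on }W_0.$$
If $\eta$ is a local generator of $\omega_Y$ and $\alpha_1,\dots,\alpha_r$ are local forms of degree $\dim Z-b$ on $Z_0$, then
$$\iota(h^*\eta\wedge p_1^*\alpha_1\wedge\dots\wedge p_r^*\alpha_r)=\Big(\bigotimes_ip_i^*(g^*\eta\wedge\alpha_i)\Big)\otimes\eta^{\otimes(1-r)}.\tag{$**$}$$

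Using $\iota$ and a trivialization of $\omega_{Y_0}$, we may regard $\bigotimes_i p_i^*s$ as a section of $mN$ on $W_0$. It is not identically zero on the diagonal. Lemma 2, with $V$ the closure of the diagonal, now gives a section
$$\sigma\in H^0\big(W,\,m(N+(b+1)h^*H)\big)=H^0(W,\,\omega_W^{\otimes m}\otimes p^*\mathcal L)$$
that is not identically zero on the diagonal. Here $\mathcal L$ is the line bundle on $Z^r$ given by $m\sum_i\mathrm{pr}_i^*(\Delta+A)+m(b+1)\mathrm{pr}_1^*g^*H$.

Apply $\iota^{\otimes m}$ to $\sigma$ and restrict to the diagonal $Z_0\subset W_0$. The result is a non-zero rational section $\tau$ of
$$\mathcal O_Z\big(m(rM-(r-1)g^*K_Y+(b+1)g^*H)\big).$$
It suffices to show that $\operatorname{div}(\tau)\ge m(r-1)R$ on $Z$. This can be checked outside any closed subset of codimension at least two.

*Step 2: the chart.* The kernel of $dg:T_Z\to g^*T_Y$ is closed under the Lie bracket. The quotient of $T_Z$ by this kernel is torsion free, so the kernel is a subbundle of corank $b$ outside a closed subset of codimension at least two. By the Frobenius theorem, each point outside that subset has a neighborhood of the form $S\times T$ on which
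$$g(x,t)=u(x).$$
Here $S$ and $T$ are polydiscs with coordinates $x$ and $t$, $\dim S=b$, and $u:S\to Y$ is holomorphic.

After shrinking, we may assume that $u(S)$ lies in a chart of $Y$ with coordinates $y$, and that $\mathcal L$ has a generator $e$ on $(S\times T)^r$. Write $dx$, $dt$, $dy$ for the coordinate forms of top degree, and let $u^*dy=\lambda(x)\,dx$. By the definition of $R$,
$$R=\operatorname{div}(\lambda)\qquad\text{on }S\times T.$$

Consider the embedding
$$\phi:S\times T^r\to Z^r,\qquad(x,t^1,\dots,t^r)\mapsto\big((x,t^1),\dots,(x,t^r)\big).$$
The set $S_0=u^{-1}(Y_0)$ is the complement of a proper analytic subset of $S$, so it is connected and dense. The image $\phi(S_0\times T^r)$ lies in the fiber product, is connected and meets the diagonal. Hence it lies in $W_0$, and it is open there because the dimensions agree.

It follows that $\phi$ maps $S\times T^r$ into $\overline W_0$. Since $W\to\overline W_0$ is proper and is an isomorphism over $W_0$, the map $\phi$ lifts to a meromorphic map $S\times T^r\dashrightarrow W$. A meromorphic map from a manifold to a projective variety is holomorphic outside a set of codimension at least two. By Hartogs' theorem, the pull-back of the twisted pluricanonical form $\sigma$ is therefore
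$$\psi(x,t^1,\dots,t^r)\,(dx\wedge dt^1\wedge\dots\wedge dt^r)^{\otimes m}\otimes e,$$
with $\psi$ holomorphic on *all* of $S\times T^r$.

On $S_0\times T^r$, apply $(**)$ with $\eta=dy$ and $\alpha_i=dt$. The factor $\lambda$ occurs once on the left and $r$ times on the right, so
$$\iota(dx\wedge dt^1\wedge\dots\wedge dt^r)=\lambda(x)^{r-1}\Big(\bigotimes_ip_i^*(dx\wedge dt)\Big)\otimes(dy)^{\otimes(1-r)}.$$
Setting $t^1=\dots=t^r=t$, we find
$$\tau=\lambda(x)^{m(r-1)}\,\psi(x,t,\dots,t)\cdot\Big[(dx\wedge dt)^{\otimes mr}\otimes(dy)^{\otimes m(1-r)}\otimes e\Big].$$
The expression in brackets, in which $dy$ is viewed as a generator of $g^*\omega_Y$, generates the line bundle of $\tau$ on $S\times T$. As $\psi$ is holomorphic, $\operatorname{div}(\tau)\ge m(r-1)R$. q.e.d.

**Proof of Corollary 1.** The base of the maximal rationally connected fibration of a smooth projective variety [14, IV.5] is not uniruled [11, Corollary 1.4]. So case (2) of the Main Theorem holds. q.e.d.
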